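# The Itô formula for convoluted Lévy processes from Mecke's equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bender and Marquardt's Itô formula for convoluted Lévy processes contains two anticipating Skorokhod integrals. One application of Mecke's equation shows that their sum is an ordinary Itô integral. When the Taylor remainder at the jumps has an integrable bound, the theorem then follows from the fundamental theorem of calculus. This covers their finite variation formula and every function with bounded second derivative. Their general formula is also asserted for functions that are only $C^1$, where the original proof has a gap. We close it with an elementary $L^2$ estimate, and so obtain both formulas at full strength.

## 1. The theorem and earlier work

### Setting

Let $N$ be a Poisson random measure on $\mathbb R_0\times\mathbb R$, where $\mathbb R_0=\mathbb R\setminus\{0\}$. Its intensity is $\mu(dx,ds)=\nu(dx)\,ds$, and $\sigma^2=\int x^2\,\nu(dx)<\infty$. Write $N(h)$ and $\tilde N(h)$ for the integrals of $h(x,s)$ against $N$ and $N-\mu$. The driving Lévy process has increments $L_t-L_{t'}=\tilde N(x1_{\{t'<s\le t\}})$. We use the completed natural filtration of $N$, and $L^2$ denotes the square-integrable functionals of $N$.

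Fix $a\le 0<T$. The kernel $f(t,s)$, $0\le t\le T$, satisfies:

* $f(t,s)=0$ for $s\notin[a,t]$, and $f(0,\cdot)=0$ almost everywhere;
* $f$ is Lipschitz on $\{0\le t\le T,\ a\le s\le t\}$ and $C^1$ in the interior of this set.

These conditions follow from the standing assumptions and (H1)–(H4) of [1]. Indeed, (H4) bounds the gradient in the interior of this convex set, and (H2)–(H3) carry the Lipschitz bound to the boundary. Put
$$M_t=\tilde N\big(xf(t,s)\big),\qquad k(t)=f(t,t),\qquad h_t(x,s)=x\,\partial_tf(t,s)\,1_{\{a<s<t\}} .$$
We use the càdlàg version of $M$ given by (2) below.

### Skorokhod integrals

Let $\Xi$ be the set of Schwartz functions $\eta>-1$ on $\mathbb R^2$ with $\eta(0,s)=\partial_x\eta(0,s)=0$. Both $\eta$ and $x\eta$ lie in $L^1(\mu)$. Define
$$dQ_\eta=e^{-\int\eta\,d\mu}\prod_{(x,s)\in N}(1+\eta(x,s))\,dP ,$$
and write $E_\eta$ for expectation under $Q_\eta$. The *$S$-transform* of $X\in L^2$ is the map $\eta\mapsto E_\eta X$. It determines $X$; we recall why in Section 3. The Skorokhod integrals, when they exist, are the elements of $L^2$ that satisfy, for all $\eta\in\Xi$,
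$$E_\eta\int X\,dN^\diamond=\int E_\eta[X(x,s)]\,(1+\eta)\,d\mu,\qquad E_\eta\int_0^T X_t\,dM^\diamond_t=\int_0^T E_\eta[X_t]\,\frac d{dt}E_\eta[M_t]\,dt .$$
As in [1], time integrals of Skorokhod integrals are understood in $L^2$, so that they commute with $E_\eta$. The weak sense suffices.

Definition 3.7 of [1] also requires $\int X\,d\mu$ to exist in $L^2$. In part (I) below this is automatic, because $\int|X|\,d\mu$ is bounded. In part (II) it only strengthens the hypothesis.

### Statement

For $G\in C^1(\mathbb R)$ write $g=G'$ and
$$R(y,z)=G(y+z)-G(y)-g(y)z .$$
Let $A(\mathbb R)$ be the space of integrable functions with integrable Fourier transform. Its continuous members are bounded.

**Theorem** (Theorems 5.3 and 5.4 of [1]). *Let $G\in C^1(\mathbb R)$.*

**(I)** *Suppose that $g$ is bounded and $\int|x|\,\nu(dx)<\infty$. Put $m=\int x\,\nu(dx)$. Then the last term below exists in $L^2$, and*
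$$\begin{aligned}G(M_T)={}&G(0)-m\int_0^T g(M_t)\Big(k(t)+\int_a^t\partial_tf(t,s)\,ds\Big)dt+\sum_{0<t\le T}\big[G(M_t)-G(M_{t-})\big]\\&+\int_0^T\Big(\int g\big(M_{t-}+xf(t,s)\big)\,h_t\,dN^\diamond\Big)dt .\end{aligned}$$

**(II)** *Suppose that $G,g\in A(\mathbb R)$. Put*
$$K_t=\int\big[g\big(M_{t-}+xf(t,s)\big)-g(M_{t-})\big]\,h_t\,dN^\diamond .$$
*Then, provided all terms exist in $L^2$,*
$$G(M_T)=G(0)+\int_0^Tg(M_{t-})\,dM_t^\diamond+\sum_{0<t\le T}R(M_{t-},\Delta M_t)+\int_0^TK_t\,dt .$$

For the jump sum in (II) to exist, we ask only that the finite sums
$$J_\varepsilon=\sum_{0<t\le T,\ |\Delta L_t|>\varepsilon}R(M_{t-},\Delta M_t)$$
converge to it as $\varepsilon\downarrow0$, either in probability or after applying each $E_\eta$. This includes almost sure absolute convergence, convergence in $L^2$, and the reading of the sum as an $N^\diamond$-integral that is used in [1].

### Earlier proofs

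Bender and Marquardt [1] use Girsanov's theorem to compute $E_\eta e^{iuM_t}$. They differentiate in $t$, insert the result into the Fourier inversion formula for $G$, and identify three terms as $S$-transforms.

The only other proof I know is by Bender, Knobloch and Oberacker [2], and it follows the same route. It allows more general kernels and a Gaussian part, which are not treated here. For pure jump processes it assumes $G\in C^2$ and $G,G',G''\in A(\mathbb R)$.

Under the hypotheses of (II) alone, the differentiation under the Fourier integral in [1] is not justified. The appendix gives an example that satisfies all those hypotheses, yet whose differentiated integrand is not integrable for any $t$.

### What is new

**1. A short proof under a domination condition (Sections 2–3).** Suppose that $g$ is bounded and
$$|R(y,xk(t))|\le w(x)\quad\text{for all }x,y,t,\text{ for some }w\in L^1(\nu).\tag{D}$$
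This holds throughout (I), with $w=C|x|$. It holds whenever $G''$ is bounded, with $w=Cx^2$, and so for every $G$ admitted in the pure jump case of [2]. It also holds whenever $k\equiv0$.

Under (D), the proof consists of the chain rule and one use of Mecke's equation. It needs no Fourier transform, characteristic function or Girsanov theorem. It also evaluates the inner Skorokhod integral in (I), which is simply $g(M_t)N(h_t)$.

**2. The rest of (II) (Section 4).** If $G,g\in A(\mathbb R)$, the ordinary Itô formula holds for $M$, with the jump sum converging in $L^2$ along truncation levels that depend only on $\nu$. I have not found this in the literature. The related formulas I know use a Hölder condition on $g$ [7], a Brownian component, or jumps of finite variation [8, 9]. As far as I know, this gives the first complete proof of (II) as stated.

**3. Weaker hypotheses.** We need only the second moment of $\nu$, whereas [1] assumes that $L$ has all moments. Part (I) needs no assumption involving $A(\mathbb R)$.

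The ingredients of item 1 are classical, and the contribution is to see that they suffice. The decomposition (2) is standard; see [3, §3.3]. Reading Poisson Skorokhod integrals pathwise through Mecke's equation is an idea I take from Picard [4] and Last and Penrose [5]. A related identity is derived for special integrands in [1, Remark 3.11].

### Tools

No result of [1] or [2] is used. We use the $L^2$ isometry and the compensation formula for predictable integrands, together with these textbook facts [6].

* For $\varphi\in L^1(\mu)$, $\ E\prod_{z\in N}(1+\varphi(z))=\exp\int\varphi\,d\mu$.
* For real $h\in L^2(\mu)$, $\ Ee^{i\tilde N(h)}=\exp\int(e^{ih}-1-ih)\,d\mu$.
* The Laplace functional determines the law of a point process.
* **Mecke's equation** [6, Theorem 4.1]. If $N$ is Poisson with $\sigma$-finite intensity $\lambda$, then for measurable $\Phi\ge0$, and hence for integrable $\Phi$,
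$$E\int\Phi(z,N)\,N(dz)=\int E\,\Phi(z,N+\delta_z)\,\lambda(dz).\tag{1}$$

## 2. The ordinary Itô formula

For $\mu$-almost every $(x,s)$,
$$xf(t,s)=xk(s)1_{(0,t]}(s)+\int_0^th_v(x,s)\,dv .$$
The map $\tilde N:L^2(\mu)\to L^2$ is a linear isometry, so it commutes with the $dv$-integral. Hence
$$M_t=\int_0^tk(s)\,dL_s+\int_0^tV_v\,dv,\qquad V_v=\tilde N(h_v),\qquad \sup_v\|V_v\|_2<\infty.\tag{2}$$
Thus $M$ is a semimartingale with $\Delta M_t=k(t)\Delta L_t$, and $M_{t-}=M_t$ almost surely for each $t$. The next lemma is standard; we include the proof.

**Lemma 1.** *If $G\in C^1$, $g$ is bounded and (D) holds, then*
$$G(M_T)=G(0)+\int_0^Tg(M_{t-})\,dM_t+\sum_{0<t\le T}R(M_{t-},\Delta M_t).\tag{3}$$

*Proof.* Restrict $N$ and $\mu$ to $|x|>\delta$, obtaining $M^\delta$ and $V^\delta$. By (2), $M^\delta$ has finitely many jumps and is absolutely continuous between them. So (3) for $M^\delta$ is the fundamental theorem of calculus.

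As $\delta\downarrow0$, we have $M_t^\delta\to M_t$ and $V^\delta_t\to V_t$ in $L^2$, uniformly in $t$. Since $g$ is bounded and continuous, the integrals in (3) converge in $L^2$, by the isometry and dominated convergence. The $L^1$ distance between the two jump sums is at most
$$\int_0^T\!\!\int E\big|R(M^\delta_t,xk(t))1_{\{|x|>\delta\}}-R(M_t,xk(t))\big|\,\nu(dx)\,dt ,$$
which tends to $0$ by (D) and dominated convergence. ∎

## 3. The Skorokhod terms add up to an Itô integral

The product formula shows that $Q_\eta$ is a probability measure with density in $L^2$. It also gives, for $0\le h\in L^1(\mu)$,
$$E_\eta e^{-N(h)}=\exp\int(e^{-h}-1)(1+\eta)\,d\mu .$$
So under $Q_\eta$, the measure $N$ is Poisson with intensity $(1+\eta)\mu$.

To see that the $S$-transform is injective, suppose that $E_\eta X=0$ for all $\eta$. Take $\eta=e^{-h}-1$ with $h\in C_c^\infty(\mathbb R_0\times\mathbb R)$. Then $N$ has the same Laplace functional under $X^+dP$ and $X^-dP$, so $X=0$.

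The main observation is that *adding an atom at $(x,s)$ increases $M_t$ by $xf(t,s)$*. This is clear on writing $M_t$ as the almost sure limit of $M_t^\delta$ along a sequence $\delta\downarrow 0$. Mecke's equation under $Q_\eta$ therefore gives, for bounded $g$ and $h\in L^1(\mu)\cap L^2(\mu)$,
$$E_\eta\big[g(M_t)N(h)\big]=\int E_\eta\big[g(M_t+xf(t,s))\big]\,h\,(1+\eta)\,d\mu .\tag{4}$$

**Proof of (I).** Here $h_t\in L^1(\mu)\cap L^2(\mu)$. By the definition of the Skorokhod integral, (4) says that
$$\int g\big(M_{t-}+xf(t,s)\big)\,h_t\,dN^\diamond=g(M_t)N(h_t).$$
The right side is bounded in $L^2$ uniformly in $t$, so its time integral exists in $L^2$. Since $L$ has finite variation, (2) gives
$$\int_0^Tg(M_{t-})\,dM_t=\sum_{0<t\le T}g(M_{t-})\Delta M_t+\int_0^Tg(M_t)\Big(N(h_t)-mk(t)-m\int_a^t\partial_tf(t,s)\,ds\Big)dt .$$
Substituting this into (3) proves (I). ∎

**Lemma 2.** *Let $g$ be bounded and continuous. If $\int_0^TK_t\,dt$ exists, then so does $\int_0^Tg(M_{t-})\,dM_t^\diamond$, and*
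$$\int_0^Tg(M_{t-})\,dM^\diamond_t+\int_0^TK_t\,dt=\int_0^Tg(M_{t-})\,dM_t .$$

*Proof.* Subtract $E_\eta[g(M_t)]\int h\,d\mu$ from both sides of (4):
$$E_\eta[g(M_t)\tilde N(h)]=\int E_\eta\big[g(M_t+xf(t,s))-g(M_t)\big]\,h\,(1+\eta)\,d\mu+E_\eta[g(M_t)]\int h\eta\,d\mu .$$
Take $h=h_t1_{\{|x|>\delta\}}$ and let $\delta\downarrow0$. On the left, $\tilde N(h)\to V_t$ in $L^2$. On the right, dominated convergence applies whenever $K_t$ exists. Thus, for almost every $t$,
$$E_\eta[g(M_t)V_t]=E_\eta K_t+E_\eta[g(M_t)]\int h_t\eta\,d\mu .\tag{5}$$

Put $\beta(t)=\int x\eta(x,t)\,\nu(dx)$. Under $Q_\eta$, the increment $L_t-L_{t'}$ is independent of the past at time $t'$ and has mean $\int_{t'}^t\beta$. Hence
$$E_\eta\int_0^TH_t\,dL_t=\int_0^TE_\eta[H_t]\,\beta(t)\,dt\tag{6}$$
for simple predictable $H$. By $L^2$ continuity, (6) holds for all bounded predictable $H$.

By (2), $\frac d{dt}E_\eta M_t=k(t)\beta(t)+\int h_t\eta\,d\mu$. Integrate (5) over $t$ and add (6) with $H_t=g(M_{t-})k(t)$. This gives
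$$E_\eta\Big[\int_0^Tg(M_{t-})\,dM_t-\int_0^TK_t\,dt\Big]=\int_0^TE_\eta[g(M_{t-})]\,\frac d{dt}E_\eta[M_t]\,dt .$$
The bracket lies in $L^2$, so by definition it equals $\int_0^T g(M_{t-})\,dM^\diamond_t$. ∎

Lemmas 1 and 2 prove the formula in (II) whenever (D) holds.

## 4. Removing condition (D)

Lemma 2 does not use (D), so it remains only to extend the ordinary formula (3). For $0<\varepsilon\le\infty$, with $J_\infty=0$, define
$$D_\varepsilon(G)=G(M_T)-G(0)-\int_0^Tg(M_{t-})\,dM_t-J_\varepsilon .$$
Put $m(\delta)=\int_{|x|>\delta}x\,\nu(dx)$, and choose $\varepsilon_n\in(0,1/n]$ such that
$$|m(\varepsilon_n)|\le1+\inf_{0<\delta\le1/n}|m(\delta)| .\tag{7}$$

**Proposition 3.** *If $G\in C^1$ and $G,g\in A(\mathbb R)$, then $D_{\varepsilon_n}(G)\to0$ in $L^2$.*

*Proof.* Rescaling $f$ and the argument of $G$, we may assume $|f|\le1$. Constants $C$ depend only on $f,T,\sigma$. We write $O(|u|)$ for a random variable of $L^2$ norm at most $C|u|$.

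Let $e_u(y)=e^{iuy}$. By hypothesis, $G=\int\phi(u)e_u\,du$ with $\int(1+|u|)|\phi(u)|\,du<\infty$. Fubini's theorem, with the isometry for the stochastic integral, gives $D_\varepsilon(G)=\int\phi(u)D_\varepsilon(e_u)\,du$. By dominated convergence, it suffices to show for each $u\neq0$ that $D_{\varepsilon_n}(e_u)\to0$ in $L^2$ and that $D_{\varepsilon_n}(e_u)=O(|u|)$.

Let $r(\theta)=e^{i\theta}-1-i\theta$, so that $|r(\theta)|\le\min(\theta^2/2,\,2|\theta|)$. Lemma 1 gives
$$D_\varepsilon(e_u)=\sum_{0<t\le T,\ |\Delta L_t|\le\varepsilon}e^{iuM_{t-}}\,r(u\Delta M_t).$$
This is bounded by $u^2\sum_{|\Delta L_t|\le\varepsilon}(\Delta L_t)^2$, so it tends to $0$ in $L^2$ as $\varepsilon\downarrow0$. Compensating the sum and using the isometry, we get
$$D_\varepsilon(e_u)=\int_0^Te^{iuM_t}\int_{|x|\le\varepsilon}r(uxk(t))\,\nu(dx)\,dt+O(|u|).\tag{8}$$

We split the inner integral into a drift and a remainder. The remainder can be large only when $e^{iuM_t}$ decorrelates quickly. To measure this, use the continuous pseudometric
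$$\rho(t,t')=\big\|e^{iuxf(t,s)}-e^{iuxf(t',s)}\big\|_{L^2(\mu)},\qquad\text{for which}\qquad\big|Ee^{iu(M_t-M_{t'})}\big|=e^{-\rho(t,t')^2/2}.$$

**Step 1: the size of the remainder.** Put
$$q(t)=\min_{|c|\le1}\int\big|r(uxk(t))+iuxc\,1_{\{|ux|>1\}}\big|\,\nu(dx).$$
The integral is continuous in $(t,c)$, so the smallest minimiser $c(t)$ is measurable. We claim that
$$q(t)\le\frac{C|u|\,\rho(t,t')}{\sqrt{t-t'}}\qquad(0\le t'<t\le T).\tag{9}$$

For $s\in[t',t]$ let $\theta_s=uxf(t,s)$ and $z_s=|e^{i\theta_s}-1|$. Then
$$|r(\theta_t)-r(\theta_s)|\le C|ux|\int_{t'}^tz_v\,dv,\qquad\big|r(\theta_s)+i\theta_s1_{\{|ux|>1\}}\big|\le|ux|\,z_s .$$
The first inequality holds because $|r'(\theta)|=|e^{i\theta}-1|$ and $f$ is Lipschitz. In the second, the left side equals $z_s$ if $|ux|>1$. Otherwise $|\theta_s|\le|ux|\le1$, and the left side is at most $\theta_s^2/2\le|\theta_s|z_s$.

Now take $c=f(t,s)$ in the definition of $q(t)$ and average over $s\in[t',t]$:
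$$q(t)\le\frac{C|u|}{t-t'}\int_{t'}^t\!\int|x|\,z_s\,\nu(dx)\,ds .$$
Since $f(t',s)=0$ for $s>t'$, we have $\int_{t'}^t\int z_s^2\,\nu(dx)\,ds\le\rho(t,t')^2$. The Cauchy–Schwarz inequality gives (9).

**Step 2: the remainder contributes $O(|u|)$.** If $\gamma$ is deterministic and measurable with $|\gamma|\le q$, then
$$E\Big|\int_0^T\gamma(t)e^{iuM_t}dt\Big|^2\le2\int_0^Tq(t)\int_0^tq(t')\,e^{-\rho(t,t')^2/2}\,dt'\,dt .\tag{10}$$
Fix $t>0$ and an integer $j\ge1$. Let $B_j=\{t'\in[0,t]:\rho(t,t')\le j\}$ and $t_0=\min B_j<t$. Every $t'\in B_j\setminus\{t_0\}$, including $t$ itself, satisfies $\rho(t',t_0)\le2j$. So (9) gives $q(t')\le Cj|u|/\sqrt{t'-t_0}$, and hence
$$q(t)\int_{B_j}q(t')\,dt'\le\frac{Cj^2u^2}{\sqrt{t-t_0}}\int_{t_0}^t\frac{dt'}{\sqrt{t'-t_0}}\le Cj^2u^2 .$$
Splitting the inner integral in (10) according to $j-1\le\rho(t,t')<j$, we bound (10) by $Cu^2\sum_jj^2e^{-(j-1)^2/2}\le Cu^2$.

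**Step 3: the drift.** The inner integral in (8) differs from $-iu\,c(t)\int_{1/|u|<|x|\le\varepsilon}x\,\nu(dx)$ by at most $q(t)$. Put $Y=\int_0^Tc(t)e^{iuM_t}dt$, which does not depend on $\varepsilon$ and satisfies $|Y|\le T$. By Step 2, uniformly in $0<\varepsilon\le\infty$,
$$D_\varepsilon(e_u)=-iu\,Y\int_{1/|u|<|x|\le\varepsilon}x\,\nu(dx)+O(|u|).\tag{11}$$

By its definition and (2), $D_\infty(e_u)=e^{iuM_T}-1-iu\int_0^Te^{iuM_{t-}}dM_t=O(|u|)$. So (11) with $\varepsilon=\infty$ yields
$$\|Y\|_2\,\big|m(1/|u|)\big|\le C .$$
Now take $\varepsilon=\varepsilon_n$. If $1/|u|\ge\varepsilon_n$, the integral in (11) vanishes. Otherwise it equals $m(1/|u|)-m(\varepsilon_n)$, whose modulus is at most $2|m(1/|u|)|+1$ by (7). In both cases $D_{\varepsilon_n}(e_u)=O(|u|)$. ∎

**Proof of (II).** By Proposition 3,
$$J_{\varepsilon_n}\longrightarrow G(M_T)-G(0)-\int_0^Tg(M_{t-})\,dM_t\qquad\text{in }L^2 .$$
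The convergence therefore also holds in probability and after applying each $E_\eta$. So the jump sum, when it exists, equals this limit. Lemma 2 replaces the Itô integral by the two Skorokhod terms, which gives (II). ∎

The proof shows slightly more. If the jump sum is read as $\lim_nJ_{\varepsilon_n}$, then the only term whose existence must be assumed is $\int_0^TK_t\,dt$.

## Appendix. The gap in the original argument

This example is not used above. Take $f(t,s)=1_{\{0\le s\le t\le T\}}$, so that $M=L$, and take $\eta=0$. Let $\psi(u)=\int r(ux)\,\nu(dx)$. After its equation (23), [1] expresses $\frac d{dt}EG(L_t)$ as a constant times $\int\hat G\,\psi\,e^{t\psi}\,du$. We show that this need not exist as a Lebesgue integral under the hypotheses of (II).

Set $x_1=1/4$, $u_n=2\pi/x_n$ and $\ell_n=\lceil\exp(x_n^{-1/2})\rceil$. Let $x_{n+1}$ be a power of $2$ with $x_{n+1}\le(\ell_nu_n)^{-4}$. Fix a real Schwartz function $p\ne0$ with $\hat p$ supported in $[-1,1]$, and put
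$$\nu=\sum_nx_n^{-3/2}\delta_{x_n},\qquad G=\sum_nG_n,\qquad G_n(y)=x_n^2\,p(y)\sum_{\ell=1}^{\ell_n}\frac{\cos(\ell u_ny)}{\ell^2}.$$

*The hypotheses hold.* The process $L$ has all moments. The partial sums of $\sum\ell^{-1}\sin\ell\theta$ are uniformly bounded, so
$$|G_n'|\le Cx_n(|p|+|p'|),\qquad|G_n''|\le C\ell_n .$$
Also $\int|u\hat G_n|\,du\asymp x_n\log\ell_n\asymp x_n^{1/2}$. Hence $G\in C^1$ and $G,G'\in A(\mathbb R)$. Moreover,
$$\int\sup_y|R(y,x)|\,\nu(dx)\le C\sum_n\Big(x_n\sum_{j\le n}x_j^{-1/2}+\ell_n\sum_{j>n}x_j^{1/2}\Big)<\infty .$$
Since also $|R(y,x)|\le C|x|$, the jump sum converges absolutely and in $L^2$. The other terms exist by Lemma 2, because $K_t=0$.

*The integral diverges.* For $j\le n$ we have $u_nx_j\in2\pi\mathbb Z$. So for $1\le\ell\le\ell_n$,
$$-\operatorname{Re}\psi(\pm\ell u_n)\le\tfrac12(\ell_nu_n)^2\sum_{j>n}x_j^{1/2}\le1 .$$
The function $\sqrt{-2\operatorname{Re}\psi(u)}=\|e^{iux}-1\|_{L^2(\nu)}$ is $\sigma$-Lipschitz. Thus $\operatorname{Re}\psi$ is bounded on the support of $\hat G$. On the support of $\hat G_n$,
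$$|\operatorname{Im}\psi(u)|\ge x_n^{-3/2}(|u|x_n-1)\ge\tfrac12|u|\,x_n^{-1/2}.$$
These supports are disjoint. So for every $t$ there is $c_t>0$ such that
$$\int|\hat G\,\psi\,e^{t\psi}|\,du\ \ge\ c_t\sum_nx_n^{-1/2}\,x_n^{1/2}=\infty .$$

This example satisfies (D), so Sections 2–3 already cover it.
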